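# A short proof that $\mathbf F_p(x_1,\dots,x_n)$ has the Kato–Kuzumaki property $C_n^1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gambardella and Shaw proved a transfer theorem for the Kato–Kuzumaki properties and deduced that $\mathbf F_p(x_1,\dots,x_n)$ is $C_n^1$. We give short proofs of both results. We reduce to $n=1$ by a new transfer theorem, which needs no regularity or imperfection hypothesis and follows formally from the Lang–Nagata theorem. For $n=1$ we construct the norms directly, without completions, class field theory or a local–global principle.

## 1. Introduction

Write $\mathrm K_q$ for Milnor K-theory. For a scheme $Z$ of finite type over a field $K$, let $N_q(Z/K)\subseteq \mathrm K_q(K)$ be the subgroup generated by the norms from all finite extensions $L/K$ with $Z(L)\neq\emptyset$.

For $\alpha\in \mathrm K_q(K)$, the field $K$ *satisfies $C_i(\alpha)$* if $\alpha\in N_q(Z/K)$ for every hypersurface $Z\subset\mathbf P^r_K$ of degree $d$ with $d^i\le r$. A field *is $C_i^q$* if each of its finite extensions $K$ satisfies $C_i(\alpha)$ for all $\alpha\in \mathrm K_q(K)$ [KK]. As usual, a field *is $C_i$* if every form of degree $d$ in more than $d^i$ variables has a nontrivial zero.

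We reprove the two main results of Gambardella and Shaw.

**Theorem A** ([GS, Corollary 6.4]). *The field $\mathbf F_p(x_1,\dots,x_n)$ is $C_n^1$.*

**Theorem B** ([GS, Theorem 5.1]). *Let $\alpha\in \mathrm K_q(k)$ and suppose that $k$ satisfies $C_i(\alpha)$. If $k$ has characteristic $p>0$, suppose that $[k:k^p]\le p^{i+1}$. Then every finitely generated regular extension $K/k$ of transcendence degree $\delta$ satisfies $C_{i+\delta}(\alpha_K)$.*

### Previous work

Wittenberg [W] proved $C_1^1$ for $p$-adic fields and totally imaginary number fields. Izquierdo [I] proved it away from $p$ for global fields of characteristic $p$. Gambardella and Kartas [GK] treat iterated Laurent series fields.

The only earlier proof of Theorem A that I know is that of [GS]. It has three parts.

- The local part uses Kartas's theorem [Ka] that maximal totally ramified extensions of local fields are $C_1$, which rests on the model theory of tame fields. It also uses Lubin–Tate theory and norm limitation.
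- The global part uses Izquierdo's local–global principle, which rests on Greenberg approximation, Hilbert irreducibility and the multinorm principle of Demarche and Wei.
- The passage from $n=1$ to all $n$ uses Theorem B and a regularity criterion for extensions of imperfect fields.

### What is new

Our proof of Theorem A uses none of these results. The third part is replaced by the following theorem, proved in §2.

**Theorem C.** *Let $k$ be a $C_i^q$ field and $K/k$ any finitely generated extension of transcendence degree $\delta$. Then $K$ satisfies $C_{i+\delta}(\alpha_K)$ for every $\alpha\in \mathrm K_q(k)$.*

**Corollary D.** *Let $k_0$ be any field. If $k_0(x_1,\dots,x_q)$ is $C_i^q$, then $k_0(x_1,\dots,x_{q+j})$ is $C_{i+j}^q$ for all $j\geq 0$.*

In characteristic $p$, [GS, Theorems 6.1 and 6.2] reach this conclusion only away from $p$, or for $q=1$ and $k_0$ perfect.

The local and global parts are replaced by one direct argument (§3). By Tsen's theorem, the hypersurface has a point over a constant field extension. Modulo norms from that extension, a function on a curve is a norm from a geometrically connected cover as soon as its divisor lifts to the cover. So we only need one curve through finitely many suitable points.

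Theorem B is no longer needed for Theorem A, but §4 gives an independent half-page proof of it. There the method is the classical one, as in [GS]. The saving is that one Hilbert polynomial count replaces the induction on $\delta$, the Weil restrictions and the separate theory of intersections of hypersurfaces.

### Tools and credit

Besides textbook facts on Jacobians, Euler characteristics and Bertini's theorem, the proof of Theorem A uses four general results. Varieties are integral.

**(T1) Tsen–Lang–Nagata** [L1, N]. A field of transcendence degree at most $\delta$ over a $C_i$ field is $C_{i+\delta}$. Algebraically closed fields are $C_0$.

**(T2) Lang–Weil** [LW]. A geometrically irreducible scheme of finite type over an infinite algebraic extension of $\mathbf F_p$ has a rational point.

**(T3) Galois alterations** ([dJ, Theorem 5.13 and Corollary 5.15]; see also [IT, §2]). Let $X$ be a projective variety over a perfect field $k$. There are a smooth projective variety $Y$, a finite group $G$ acting on $Y$, and a $G$-invariant generically finite surjection $Y\to X$, such that $k(Y)^G/k(X)$ is purely inseparable.

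**(T4) Base change for norms** [R, rule R1c and Theorem 1.4]. Let $k$ be algebraically closed in $K$ and let $l/k$ be finite. Then $K\otimes_k l$ is local with residue field $Kl$. If $\lambda$ is its length, then
$$(N_{l/k}\beta)_K=\lambda\cdot N_{Kl/K}(\beta_{Kl})\qquad\text{for }\beta\in \mathrm K_q(l).$$
For $q=1$ this is base change for determinants.

The deepest input is (T3), which stands in for resolution of singularities.

Lemma 2 below is Wittenberg's dévissage, and Steps 1–2 of Proposition 3 adapt his treatment of $p$-adic fields [W, §§4–5]. Izquierdo suggested that alterations might extend Wittenberg's method to global function fields [I, arXiv version, §2]. Lemma 1 uses Lang's isogeny [L2]. The tower in §2 is of Merkurjev–Suslin type; related uses of large algebraic extensions appear in [I, ILA, GK].

## 2. Transfer

**Proof of Theorem C.** The algebraic closure of $k$ in $K$ is finite over $k$, hence $C_i^q$. So we may assume that $k$ is algebraically closed in $K$. All fields below lie in a fixed algebraic closure of $K$.

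Let $Z\subset \mathbf P^r_K$ be defined by a form $F$ of degree $d$ with $d^{i+\delta}\le r$. Call a finite extension $l/k$ *bad* if
$$(N_{l/k}\beta)_K\notin N_q(Z/K)\quad\text{for some }\beta\in \mathrm K_q(l).$$
We must show that $k$ is not bad. A bad field $l$ has two properties.

(a) $Z(Kl)=\emptyset$. This follows from (T4).

(b) Every form over $l$ of degree $e$ in more than $e^i$ variables has a nontrivial zero in a bad extension of $l$. Indeed, by $C_i^q$, the class $\beta$ is a sum of norms from fields where the form has a nontrivial zero. By transitivity of norms, one of these fields is bad.

Suppose that $k$ is bad. Choose a countable subfield $c_0\subseteq k$ over which the coefficients of $F$ generate a field of transcendence degree at most $\delta$. (For Theorem A, take $c_0=k$.)

We build bad fields $k=l_0\subseteq l_1\subseteq\cdots$ and countable subfields $c_j\subseteq l_j$. At step $j$, take a form over $c_j$ as in (b), and let $l_{j+1}$ be a bad extension of $l_j$ in which it has a nontrivial zero. Let $c_{j+1}$ be generated over $c_j$ by the coordinates of that zero. By a diagonal enumeration, we arrange that every such form over every $c_j$ is eventually treated.

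Then $c=\bigcup c_j$ is a $C_i$ field. By (T1), $F$ has a nontrivial zero in the field generated over $c$ by its coefficients. This zero lies in some $Kl_j$, contradicting (a). ∎

**Proof of Corollary D.** Let $K$ be finite over $k_0(x_1,\dots,x_{q+j})$. The group $\mathrm K_q(K)$ is generated by symbols. The $q$ entries of a symbol lie in a subfield $k$ that is finitely generated of transcendence degree exactly $q$ over $k_0$. This field is finite over a copy of $k_0(x_1,\dots,x_q)$, so it is $C_i^q$. Apply Theorem C to $K/k$. ∎

For $n=0$, Theorem A is the surjectivity of norms between finite fields. By Corollary D, it remains to treat $n=1$.

## 3. Global function fields

In this section, a *cover* $\pi:D\to C$ is a finite morphism of smooth, projective, geometrically connected curves. It may be inseparable.

### From divisors to norms

**Lemma 1.** *Let $\pi:D\to C$ be a cover over a finite field $\mathbf F$, and let $\mathbf F'/\mathbf F$ be any finite extension. Suppose that $f\in\mathbf F(C)^\times$ satisfies $\operatorname{div}f=\pi_*B$ for a divisor $B$ on $D$. Then $f$ is the product of a norm from $\mathbf F(D)$ and a norm from $\mathbf F'(C)$.*

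*Proof.* Let $\varphi$ be the Frobenius of $\mathbf F$, let $s=[\mathbf F':\mathbf F]$, and put $T=1+\varphi+\dots+\varphi^{s-1}$. Let $J$ be the Jacobian of $C$ or of $D$. Its points over a finite field are the classes of degree-zero divisors defined over that field.

The endomorphism $T(\varphi-1)=\varphi^s-1$ of $J$ has finite kernel $J(\mathbf F')$. So $T$ and $\varphi-1$ are surjective on $J(\overline{\mathbf F})$. Any preimage under $T$ of a point of $J(\mathbf F)$ is killed by $\varphi^s-1$. So is any preimage under $\varphi-1$ of a point of $\ker T$. Therefore
$$J(\mathbf F)=T\,J(\mathbf F'),\qquad \ker T=(\varphi-1)J(\mathbf F').$$

The divisor $B$ has degree zero. The first equality, for $D$, gives
$$B=\operatorname{div}g+TA,$$
with $g\in\mathbf F(D)^\times$ and $A$ a degree-zero divisor on $D_{\mathbf F'}$. Hence $T\pi_*A=\operatorname{div}(f/Ng)$ is principal. The second equality, for $C$, now gives
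$$\pi_*A=\operatorname{div}h+(\varphi-1)A',$$
with $h\in\mathbf F'(C)^\times$ and $A'$ a divisor on $C_{\mathbf F'}$. Applying $T$ yields $\operatorname{div}(f/Ng)=\operatorname{div}(Nh)$. So $f=u\cdot Ng\cdot Nh$ with $u\in\mathbf F^\times$, and $u$ is a norm from $\mathbf F'$. ∎

### Lifting a divisor

Fix a prime $\ell$, possibly equal to $p$. Call a field *$\ell$-special* if it is an infinite algebraic extension of $\mathbf F_p$ and all its finite extensions have $\ell$-power degree. Such a field is perfect, and its finite extensions are again $\ell$-special.

**Lemma 2** (Wittenberg [W, §§2–3]). *Let $X$ be a proper scheme over a field $E$, with $\ell\nmid\chi(\mathcal O_X)$.*

1. *There is a closed subvariety $W\subseteq X$ such that $\ell\nmid\chi(\mathcal O_{W'})$ for every proper birational morphism of varieties $W'\to W$.*
2. *If $E$ is $\ell$-special, then $X(E)\ne\emptyset$.*

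*Proof.* In the Grothendieck group, a coherent sheaf is an integer combination of structure sheaves of subvarieties of its support. So some closed subvariety $W$ has $\ell\nmid\chi(\mathcal O_W)$. Choose one of least dimension. Then $\ell$ divides the Euler characteristic of every coherent sheaf whose support has smaller dimension.

For $\rho:W'\to W$ proper and birational, this applies to $\rho_*\mathcal O_{W'}/\mathcal O_W$ and to $R^j\rho_*\mathcal O_{W'}$ for $j>0$. Hence $\chi(\mathcal O_{W'})\equiv\chi(\mathcal O_W)\pmod \ell$, which proves (1).

For (2), take $W'$ to be the normalization of $W$. The cohomology groups of $\mathcal O_{W'}$ are vector spaces over the algebraic closure $E'$ of $E$ in $E(W)$. So $[E':E]$ is a power of $\ell$ dividing $\chi(\mathcal O_{W'})$, which forces $E'=E$. Thus $W$ is geometrically irreducible, and (T2) applies. ∎

**Proposition 3.** *Let $C$ be a smooth, projective, geometrically connected curve over an $\ell$-special field $k$, and let $S$ be a finite set of closed points of $C$. Let $Z\subseteq\mathbf P^r_{k(C)}$ be a closed subscheme with $\ell\nmid\chi(\mathcal O_Z)$. Then there is a cover $D\to C$ such that $Z(k(D))\neq\emptyset$ and every $P\in S$ has a preimage with residue field $k(P)$.*

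*Proof.* By (T2), we may enlarge $S$ so that it contains two rational points. Take $W\subseteq Z$ as in Lemma 2(1). Let $\mathcal W$ be its closure in $\mathbf P^r\times C$, with function field $M$ and dimension $m\ge1$. Apply (T3) to $\mathcal W$, and put $V=Y/G$. We have morphisms $V\to\mathcal W\to C$.

*Step 1: above each $P\in S$ there is a point $v_P\in V$ with residue field $k(P)$.*

Choose a power $Q$ of $p$ with $k(V)^Q\subseteq M$. Let $X$ be the topological space of $V$ with structure sheaf $\mathcal O_V\cap M$. We have
$$\mathcal O_V^{\,Q}\subseteq\mathcal O_V\cap M\subseteq\mathcal O_V.$$
So $X$ is a scheme, finite over the Frobenius twist $(V,\mathcal O_V^{\,Q})$ of $V$. It is therefore a projective variety, and its function field is $M$. The map $V\to \mathcal W$ factors as a finite radicial surjection $V\to X$ followed by a birational morphism $X\to\mathcal W$.

The generic fibre of $X\to C$ is proper and birational over $W$, so its Euler characteristic is prime to $\ell$. The map $X\to C$ is flat, so the same holds for the fibre $X_P$ over $k(P)$. By Lemma 2(2), $X_P$ has a $k(P)$-point. This point lifts to $V$ because $k(P)$ is perfect.

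*Step 2: after a blow-up, there are smooth such points.*

Let $\widetilde Y$ be the blow-up of $Y$ at the finitely many points above the $v_P$. The action of $G$ lifts, and $\widetilde V=\widetilde Y/G$ is a normal projective variety mapping to $V$. Let $E_P$ be its fibre over $v_P$.

The geometric points of $Y$ above a geometric point of $V$ form a single $G$-orbit. So over $\bar k$, the $k(P)$-scheme $E_P$ is the image of a single exceptional $\mathbf P^{m-1}$ under a finite map. Thus $E_P$ is geometrically irreducible over $k(P)$ and has codimension one in $\widetilde V$.

A normal variety over a perfect field is smooth in codimension one. So $E_P$ meets the smooth locus of $\widetilde V$. By (T2), the intersection contains a $k(P)$-point $x_P$.

*Step 3: join the points by a curve.*

The variety $\widetilde V$ has a smooth $k$-point, so it is geometrically irreducible. Blow up the points $x_P$. Embed the result in projective space by a large multiple of an ample divisor of $\widetilde V$ minus the exceptional divisor. Hyperplanes then restrict to linear forms on each exceptional $\mathbf P^{m-1}_{k(P)}$.

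Cut by $m-1$ general hyperplanes, which is possible since $k$ is infinite. By Bertini's theorem [J, Chapter I, §6], we get a geometrically irreducible curve that is smooth wherever the ambient variety is. It meets each $\mathbf P^{m-1}_{k(P)}$ in a nonempty linear subspace, so it has a smooth $k(P)$-point above $P$.

Let $D$ be the normalization of this curve. The map $D\to C$ is nonconstant because $|S|\ge2$. It factors through $\mathcal W$, so $Z(k(D))\neq\emptyset$. ∎

### Proof of Theorem A

By §2 we may take $n=1$. A finite extension of $\mathbf F_p(x)$ has the form $K=\mathbf F(C)$, with $\mathbf F$ finite and $C$ smooth, projective and geometrically connected. Let $f\in K^\times$, and let $Z\subset\mathbf P^r_K$ be a hypersurface of degree $d\le r$. Then
$$\chi(\mathcal O_Z)=\chi(\mathcal O_{\mathbf P^r})-\chi(\mathcal O_{\mathbf P^r}(-d))=1.$$

Fix a prime $\ell$. The union $k$ of the finite extensions of $\mathbf F$ of degree prime to $\ell$ is $\ell$-special. Apply Proposition 3 to the support of $\operatorname{div}f$ on $C_k$. We get a cover $\pi:D\to C_k$, a point of $Z(k(D))$, and a divisor $B$ on $D$ with $\pi_*B=\operatorname{div}f$. These data descend to a finite extension $\mathbf F_1\subset k$ of $\mathbf F$.

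By (T1), $Z$ also has a point over $\overline{\mathbf F}(C)$, hence over $\mathbf F_2(C)$ for some finite extension $\mathbf F_2/\mathbf F_1$. By Lemma 1, in $\mathbf F_1(C)$ the function $f$ is a norm from $\mathbf F_1(D)$ times a norm from $\mathbf F_2(C)$. The hypersurface $Z$ has points over both fields. Taking the norm down to $K$ gives
$$f^{[\mathbf F_1:\mathbf F]}\in N_1(Z/K).$$

So the order of $f$ in $K^\times/N_1(Z/K)$ is finite and prime to $\ell$. This holds for every $\ell$, so $f\in N_1(Z/K)$. ∎

## 4. Transfer of a single class

**Proof of Theorem B.** Let $Z\subset\mathbf P^r_K$ be defined by a form $F$ of degree $d$ with $d^{i+\delta}\le r$. We may assume that $Z(K)=\emptyset$.

Consider maps $\mathbf A^a\to\mathbf A^b$ given by forms over $k$ of a common degree. Call such a map *good* if $Z(Kl)\neq\emptyset$ for every finite extension $l/k$ in which the map has a nontrivial zero. Composites of good maps are good, and so are Cartesian powers of a good map. By $C_i(\alpha)$ and (T4), it suffices to find one good form of some degree $e$ in more than $e^i$ variables.

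*Step 1: there is a good map $\Psi:\mathbf A^a\to\mathbf A^b$ of degree $d$ with $a>bd^i$.*

Let $U\subseteq K$ be a finite-dimensional $k$-subspace containing $1$, the coefficients of $F$, and generators of $K/k$. Let $U_s$ be the span of the products of $s$ elements of $U$. For large $s$, $\dim U_s$ is a polynomial in $s$ of degree $\delta$, namely the Hilbert polynomial of a projective model of $K$.

The map $\Psi:U_s^{\oplus(r+1)}\to U_{ds+1}$ given by $F$ is good, because $K\otimes_kl=Kl$ by regularity. As $s\to\infty$, the ratio $a/b$ of the two dimensions tends to $(r+1)/d^\delta>d^i$.

*Step 2: there are good forms in arbitrarily many variables.*

We first find a simple extension $l=k(\theta)$ with $Z(Kl)\neq\emptyset$. If $k$ is perfect, this follows from (T1) applied to $K\bar k/\bar k$.

Otherwise we argue as in [GS]. Take $t\in k\setminus k^p$ and put $E=k^{\rm sep}(t^{1/p^\infty})$. Completing $t$ to a $p$-basis of $k$ shows that $[E:E^p]=p^j$ with $j\le i$. By Ershov's theorem [E], separably closed fields of characteristic $p$ with the same finite imperfection degree are elementarily equivalent. So $E$ is elementarily equivalent to $\overline{\mathbf F}_p(y_1,\dots,y_j)^{\rm sep}$, and hence is $C_i$.

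By (T1), $Z$ has a point over $KE$. It therefore has one over $Kl$ for some $l=k(\eta,t^{1/p^u})$ with $\eta$ separable over $k$. This $l$ is simple by the primitive element theorem.

The homogenized minimal polynomial $\mu$ of $\theta$ is a good binary form. If $\Phi$ is a good form, so is $\mu(\Phi(\mathbf x),\Phi(\mathbf y))$, which has twice as many variables.

*Step 3: Lang's substitution.*

Start with a good form of degree $e$ in $\nu>ab$ variables. Substitute $\lfloor\nu/b\rfloor$ independent copies of $\Psi$ for its variables, and set the remaining variables to zero. The result is a good form of degree $de$ in $\nu'=a\lfloor \nu/b\rfloor$ variables. Since $a\ge b+1$,
$$\nu'-ab\ \ge\ \frac ab\,\nu-a(b+1)\ \ge\ \frac ab\,(\nu-ab).$$
After $h$ repetitions, the degree is $d^he$ and there are at least $(a/b)^h$ variables. Since $a/b>d^i$, this exceeds $(d^he)^i$ for large $h$. ∎
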